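\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3.4cm, right=3.4cm, bottom=3cm, top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{A Short Proof of the van Est Theorem for Lie Groupoid Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lackman's van Est theorem compares the cohomology of a Lie groupoid, with coefficients in a smooth or holomorphic family of abelian groups, to the cohomology of its Lie algebroid. We give a short, self-contained proof of the whole theorem: the range of isomorphism, the image in the next degree, the truncated version, and the criterion by periods. The proof rests on one computation with a sheaf of discontinuous sections, followed by a dimension shift. It uses no stacks, higher direct images or Leray spectral sequence, and it does not assume a Vietoris--Begle theorem.
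\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant line bundles, circle extensions and equivariant gerbes all give classes in the cohomology of a Lie groupoid $G$ with coefficients in a family of abelian Lie groups $M$. Whether such a structure can be recovered from its infinitesimal counterpart is a question about the van Est map
\[
VE:H^*(G,M)\to H^*(\fg,M).
\]
The main theorem of Lackman~\cite{Lackman} gives the answer. If the source fibers of $G$ are $n$-connected, then $VE$ is bijective up to degree $n$ and injective in degree $n+1$, where its image consists of the classes that become trivial on every source fiber. This extends work of van Est~\cite{vanEst}, Weinstein and Xu~\cite{WX}, and Crainic~\cite{Crainic}. We give a simpler proof, in the same generality. The full statement is Theorem~\ref{main}.

The proof in~\cite{Lackman} (see also~\cite{thesis}) has three parts. First, $H^*(\fg,M)$ is identified with a cohomology of the universal bundle $\bE^\bullet G$, by means of sheaves on stacks and Morita invariance. Second, $\bE^\bullet G$ is compared with the nerve of $G$. This combines the acyclicity criterion of Bernstein and Lunts~\cite[1.9.4]{BL}, the Leray spectral sequence, and an assertion about discontinuous sections of $M$ whose proof is left to the reader. Third, the truncated theorem is handled with an auxiliary resolution by normalized sheaves.

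Our main observation is that the step about discontinuous sections makes the rest of the second part unnecessary. The inverse image of such a sheaf under a submersion has a resolution that one can write down, and its cohomology is the product of the cohomologies of the fibers (Lemma~\ref{discontinuous}). Every sheaf embeds in a sheaf of this kind. A single induction therefore yields both the range of isomorphism and the image in the next degree (Lemma~\ref{shift}). We replace the first part by an explicit homotopy, and the third by the remark that $VE$ and its truncation have the same mapping cone, up to quasi-isomorphism.

Several ingredients have a history. The double complex goes back to van Est and Crainic, and its contraction is the one used for representations in~\cite{AC,LBM}. The embedding of $\cO(M)$ into discontinuous sections is taken from~\cite[Appendix A.1]{Lackman}. Reduction to products of skyscraper sheaves is a standard device, and Lemma~\ref{discontinuous} can be viewed as a case of smooth base change; compare~\cite[Section 1]{BL}. The vanishing statement in Lemma~\ref{shift} is a form of the Bernstein--Lunts criterion. A version of its injectivity statement, with stalks as coefficients, appears in the work of Alcalde Cuesta and Hector; see~\cite[Section 6]{ACH} and~\cite[Th\'eor\`eme 4.1]{Alcalde}. For linear coefficients there are proofs of the vanishing by de Rham theory, due to Buchdahl~\cite{Buchdahl} and Crainic~\cite{Crainic}, and a recent elementary account by Meinrenken~\cite{Meinrenken}. None of these results on submersions is used below.

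\subsection*{Outline of Paper}
The rest of this section lists the textbook facts we need and defines groupoid cohomology. Section~\ref{CE} recalls the infinitesimal side. In Section~\ref{VE} we construct the two van Est maps and prove the theorem; the heart of the argument is Section~\ref{fibers}. The appendix checks that our maps are those of~\cite{Lackman}.

\medskip
\noindent\textbf{Notation:} Manifolds, maps and sections are either all smooth or all holomorphic, and manifolds need not be Hausdorff. The symbol $\cO(-)$ denotes a sheaf of sections. For a submersion $f:X\to Y$ we put $X_y=f^{-1}(y)$. A \emph{box} is an open subset of $X$ of the form $V\times D$, with $V\subset Y$ open and $D$ a ball, on which $f$ is the projection. Boxes form a basis of $X$. The cone of a cochain map $P\to P'$ is indexed so that $H^k(P)\to H^k(P')\to H^k(\mathrm{cone})\to H^{k+1}(P)$ is exact.

\subsection{Godement Cochains}

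For a sheaf $\cS$ of abelian groups on a space $Y$, let $\sC(Y,\cS)$ be the complex of global sections of Godement's canonical flabby resolution. For a complex of sheaves in nonnegative degrees, take the total complex. We use the following standard facts~\cite[Chapter II]{Bredon}, \cite[II.4]{Godement}.
\begin{itemize}
\item The functor $\sC(Y,-)$ is additive and exact, and it preserves quasi-isomorphisms. It computes sheaf cohomology, as does any flabby resolution.
\item A continuous map $f:X\to Y$ together with a morphism $f^{-1}\cS\to\cS'$ induces a cochain map $f^*:\sC(Y,\cS)\to\sC(X,\cS')$, compatibly with composition. On cohomology, $f^*$ can be computed from any morphism of flabby resolutions extending the given morphism.
\end{itemize}
On a manifold, the cohomology of a constant sheaf is naturally isomorphic to singular cohomology. This is classical for paracompact Hausdorff manifolds, and it holds for all locally contractible spaces~\cite{Petersen,Sella}. We also use one elementary fact about double complexes.

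\begin{lemma}\label{column}
Let $K$ be the total complex of a double complex with columns $K^{(0)},K^{(1)},\dots$, all zero in degrees below $-1$. Suppose that $H^k(K^{(p)})=0$ for all $p$ and all $k\le n$. Then $H^k(K)=0$ for $k\le n$, and the projection $H^{n+1}(K)\to H^{n+1}(K^{(0)})$ is injective.
\end{lemma}

\begin{proof}
A cocycle of degree $k$ has components $c_p\in K^{(p)}$ of degree $k-p$, for $0\le p\le k+1$. The first nonzero component is a cocycle in its column. If it is exact there, we can remove it by subtracting a coboundary, and then repeat. Exactness is automatic when $k-p\le n$. So for $k\le n+1$ the only possible obstruction is the class of $c_0$ when $k=n+1$.
\end{proof}

\subsection{Groupoid Modules}

Let $G\rightrightarrows G^0$ be a Lie groupoid with source $s$ and target $t$. The product $gh$ is defined when $s(g)=t(h)$.

\begin{definition}[see~\cite{Lackman,Tu}]
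A \emph{family of abelian groups} $M\to Y$ is a Lie groupoid over $Y$ whose source and target maps coincide and whose fibers $M_y$ are abelian. Their Lie algebras form a vector bundle $\fm$, and we write $Z$ for the kernel of $\exp:\fm\to M$. A \emph{$G$-module} is such a family over $G^0$, with an action of $G$ by group isomorphisms $g:M_{s(g)}\to M_{t(g)}$.
\end{definition}

The family need not be locally trivial, and $\exp$ need not be surjective.

The nerve $\bB^pG$ consists of the composable strings $(g_1,\dots,g_p)$, with $\bB^0G=G^0$. The face $d_0$ drops $g_1$, the face $d_p$ drops $g_p$, and the other faces multiply neighbors. For $p=1$ this means $d_0=s$ and $d_1=t$. Let $M^{(0)}=M$, and let $M^{(p)}$ be the pullback of $M$ along $(g_1,\dots,g_p)\mapsto t(g_1)$. Sections of these families pull back along every face, using the action of $g_1$ in the case of $d_0$.

\begin{definition}
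Let $\sC(G)$ be the total complex of the complexes $\sC(\bB^pG,\cO(M^{(p)}))$, $p\ge0$, with respect to $\delta=\sum_i(-1)^id_i^*$. Its cohomology is $H^*(G,M)$.
\end{definition}

This is the usual complex computing the cohomology of a sheaf on a simplicial space~\cite[5.2]{Deligne}.

\section{The Chevalley--Eilenberg Complex}\label{CE}

\subsection{Foliated Forms}

Let $f:X\to Y$ be a submersion and $M$ a family of abelian groups over $Y$. Along $X_y$, a section $\sigma$ of $f^*M$ takes values in the single Lie group $M_y$. It therefore has a fiberwise logarithmic derivative $\dlog\sigma=\sigma^{-1}d\sigma$. With forms taken along the fibers, we obtain a complex of sheaves on $X$, starting in degree zero:
\[
\Omega_f(M):=\big[\,\cO(f^*M)\xrightarrow{\dlog}\Omega^1_f(f^*\fm)\xrightarrow{d}\Omega^2_f(f^*\fm)\to\cdots\big].
\]
When $Y$ is a point, so that $M$ is an abelian Lie group, we write $\Omega_X(M)$.

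\begin{lemma}\label{poincare}
The complex $\Omega_f(M)$ is a resolution of $f^{-1}\cO(M)$. In particular, $\Omega_X(M)$ resolves the constant sheaf given by the abstract group $M$.
\end{lemma}

\begin{proof}
Work on a box $V\times D$. A section killed by $\dlog$ is constant along $D$, so it is the pullback of a unique section over $V$. A closed form of positive degree is $du$ for some $u$, by the Poincar\'e lemma with parameters. In degree one, note that $du=\dlog(\exp u)$.
\end{proof}

\subsection{Lie Algebroid Cohomology and Translation}

Let $M$ be a $G$-module, and let $\fg=(\ker ds)|_{G^0}$ be the Lie algebroid of $G$. Put
\[
N^0=M,\qquad N^r=\Lambda^r\fg^*\otimes\fm\quad(r\ge1).
\]
Right translation identifies the tangent space of a source fiber at $g$ with $\fg_{t(g)}$, and the action of $g$ identifies $M_{s(g)}$ with $M_{t(g)}$. So the degree $r$ term of $\Omega_s(M)$ is $\cO(t^*N^r)$. The sections pulled back along $t$ are exactly the right-invariant ones, and the differentials of $\Omega_s(M)$ preserve invariance. This makes the sheaves $\cO(N^r)$ into the Chevalley--Eilenberg complex
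\[
\cO(M)\xrightarrow{d_{\mathrm{CE}}\log}\cO(\fg^*\otimes\fm)\xrightarrow{d_{\mathrm{CE}}}\cO(\Lambda^2\fg^*\otimes\fm)\to\cdots,
\]
and it makes the \emph{translation} map $t^*$ a morphism from this complex to $\Omega_s(M)$. The usual formulas for the differentials result from evaluating on right-invariant vector fields.

\begin{definition}
Put $\sC(\fg)=\sC(G^0,\cO(N^\bullet))$. Its cohomology is $H^*(\fg,M)$. For $\alpha\in H^k(\fg,M)$ and $x\in G^0$, the restriction of $t^*\alpha$ to the source fiber over $x$ is denoted
\[
t_x^*\alpha\in H^k\big(s^{-1}(x),\Omega_{s^{-1}(x)}(M_x)\big)\cong H^k(s^{-1}(x),M_x).
\]
On the right, $M_x$ is a constant sheaf, and the isomorphism comes from Lemma~\ref{poincare}.
\end{definition}

\section{The van Est Map}\label{VE}

\subsection{Definition}

Let $\bE^pG$ be the manifold of tuples $h=(h_0,\dots,h_p)$ of arrows with a common target, which we call $t(h)$. The face $d_i$ omits $h_i$. The maps
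\[
\kappa:\bE^pG\to\bB^pG,\qquad \kappa(h)=(h_0^{-1}h_1,\dots,h_{p-1}^{-1}h_p),
\]
with $\kappa=s$ for $p=0$, commute with the faces. A tuple $h$ is freely determined by $\kappa(h)$ and an arrow $h_0$ with the appropriate source. Thus each $\kappa$ is a pullback of $s$, so it is a submersion whose fibers are source fibers of $G$.

Let $\sC(E)$ be the total complex of the complexes $\sC(\bE^pG,\Omega_\kappa(M^{(p)}))$, $p\ge0$, with respect to $\delta=\sum_i(-1)^id_i^*$. Pulling back sections along $\kappa$ gives a cochain map $\kappa^*:\sC(G)\to\sC(E)$. Translation to $\bE^0G=G$ gives a map $t^*:\sC(\fg)\to\sC(E)$.

\begin{proposition}\label{homotopy}
The map $t^*:\sC(\fg)\to\sC(E)$ is a quasi-isomorphism of complexes.
\end{proposition}

\begin{proof}
The $\kappa$-fiber through $h$ is parametrized by $g\mapsto(gh_0,\dots,gh_p)$, where $s(g)=t(h)$. This identifies its tangent space at $h$ with $\fg_{t(h)}$. The action of $h_0$ identifies the fiber of $\kappa^*M^{(p)}$ at $h$ with $M_{t(h)}$. Both identifications commute with the faces; for the coefficients and $d_0$, this is the identity $h_0\cdot(h_0^{-1}h_1)=h_1$. Hence the degree $r$ term of $\Omega_\kappa(M^{(p)})$ is $\cO(t^*N^r)$, and the faces act by ordinary pullback of sections.

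Fix $r$ and a Godement degree $q$. We claim that
\begin{equation}\label{row}
0\to\sC^q(G^0,\cO(N^r))\xrightarrow{t^*}\sC^q(\bE^0G,\cO(t^*N^r))\xrightarrow{\delta}\sC^q(\bE^1G,\cO(t^*N^r))\xrightarrow{\delta}\cdots
\end{equation}
is an exact complex. Set $\bE^{-1}G=G^0$, with $d_0=t$ on $\bE^0G$, and define
\[
\eta:\bE^{p-1}G\to\bE^pG,\qquad \eta(h)=(1_{t(h)},h),
\]
where $\eta(x)=1_x$ for $p=0$. The faces and $\eta$ are maps over $G^0$, so they act on the terms of~\eqref{row}. The simplicial identities give $\delta^2=0$. The identities $d_0\eta=\mathrm{id}$ and $d_{i+1}\eta=\eta d_i$ give $\eta^*\delta+\delta\eta^*=\mathrm{id}$, which proves the claim. The cone of $t^*$ is the total complex of the sequences~\eqref{row}, graded by $q+r$. It is acyclic by Lemma~\ref{column}.
\end{proof}

\begin{definition}
The \emph{van Est map} is $VE=(t^*)^{-1}\circ\kappa^*:H^*(G,M)\to H^*(\fg,M)$.
\end{definition}

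\subsection{Truncated Cohomology}

Each of our three complexes maps to $R:=\sC(G^0,\cO(M))$. For $\sC(G)$, take the component $p=0$. For $\sC(\fg)$, take the component $r=0$. For $\sC(E)$, take the component $p=r=0$ and restrict it to the units $G^0\subset G$. These cochain maps commute with $\kappa^*$ and $t^*$. The first two are surjective, and hence so is the third. Denote the kernels by $\sC_0(G)$, $\sC_0(\fg)$ and $\sC_0(E)$.

\begin{definition}
The \emph{truncated cohomologies} are
\[
H_0^k(G,M)=H^{k+1}(\sC_0(G)),\qquad H_0^k(\fg,M)=H^{k+1}(\sC_0(\fg)).
\]
For $\alpha\in H_0^k(\fg,M)$, we define $t_x^*\alpha$ by first mapping $\alpha$ to $H^{k+1}(\fg,M)$.
\end{definition}

Restricting $\kappa^*$ or $t^*$ to the kernels does not change the cohomology of its cone. Indeed, the quotient of the full cone by the restricted one is the cone of $\mathrm{id}_R$, which is acyclic. For $t^*$, this shows that $\sC_0(\fg)\to\sC_0(E)$ is a quasi-isomorphism, so we can define
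\[
VE_0=(t^*)^{-1}\circ\kappa^*:H_0^*(G,M)\to H_0^*(\fg,M).
\]
For $\kappa^*$, it shows that both van Est maps are governed by the cone $K$ of $\kappa^*:\sC(G)\to\sC(E)$. That is, we have exact sequences
\begin{equation}\label{sequences}
\begin{gathered}
H^{k-1}(K)\to H^k(G,M)\xrightarrow{\;VE\;}H^k(\fg,M)\xrightarrow{\;o\;}H^k(K),\\
H^{k-1}(K)\to H_0^{k-1}(G,M)\xrightarrow{\;VE_0\;}H_0^{k-1}(\fg,M)\xrightarrow{\;o\;}H^k(K).
\end{gathered}
\end{equation}
In both, $o(\alpha)$ is the image of $t^*\alpha$ under the inclusion $\sC(E)\to K$.

\subsection{Restriction to the Fibers}\label{fibers}

Let $f:X\to Y$ be a submersion. For a sheaf $\cS$ on $Y$, let $H^*(f,\cS)$ be the cohomology of the cone of
\[
f^*:\sC(Y,\cS)\to\sC(X,f^{-1}\cS).
\]
It vanishes in degrees below $-1$. The cone is an exact functor of $\cS$, so short exact sequences of sheaves give long exact sequences. When $Y$ is a point, we get the reduced cohomology $\widetilde H^*$ of $X$.

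Given any collection $A=(A_y)_{y\in Y}$ of abelian groups, let $\Pi A$ be the flabby sheaf of discontinuous sections,
\[
\Pi A(V)=\prod_{y\in V}A_y.
\]
For a subsheaf $\cS\subset\Pi A$, evaluation at each $y$ and restriction to $X_y$ define a map
\[
\rho:H^k(f,\cS)\to\prod_{y\in Y}\widetilde H^k(X_y,A_y).
\]

\begin{lemma}\label{discontinuous}
For $\cS=\Pi A$, the map $\rho$ is an isomorphism in every degree.
\end{lemma}

\begin{proof}
By flabbiness, $H^*(Y,\Pi A)$ is $\prod_yA_y$, in degree zero. By the five lemma, it remains to show that restriction identifies $H^*(X,f^{-1}\Pi A)$ with $\prod_yH^*(X_y,A_y)$. Consider the complex of flabby sheaves on $X$ given by
\[
J(U)=\prod_{y\in Y}\sC(U\cap X_y,A_y).
\]
Sending $(a_y)$ to the collection of constant sections $a_y$ defines a morphism $f^{-1}\Pi A\to J$. On a box $U=V\times D$ we have
\[
H^*(J(U))=\prod_{y\in V}H^*(D,A_y)=\Pi A(V),
\]
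concentrated in degree zero. As $U$ runs through the boxes around a point $x$, the sets $V$ run through a neighborhood basis of $f(x)$. Passing to stalks, we see that $J$ is a resolution of $f^{-1}\Pi A$. Therefore
\[
H^*(X,f^{-1}\Pi A)=H^*(J(X))=\prod_{y\in Y}H^*(X_y,A_y).
\]
The projection of $J$ to its factor at $y$ is a morphism of resolutions extending evaluation at $y$, so it induces the restriction map.
\end{proof}

\begin{lemma}\label{shift}
Suppose that the fibers of $f$ are $n$-connected. Then $H^k(f,\cS)=0$ for every sheaf $\cS$ and all $k\le n$. For every subsheaf $\cS\subset\Pi A$, the map $\rho$ is injective on $H^{n+1}(f,\cS)$.
\end{lemma}

\begin{proof}
For $\cS\subset\Pi A$, Lemma~\ref{discontinuous} gives an exact sequence
\[
H^{k-1}(f,\Pi A/\cS)\to H^k(f,\cS)\xrightarrow{\;\rho\;}\prod_{y\in Y}\widetilde H^k(X_y,A_y).
\]
So if $H^{k-1}(f,-)$ vanishes on all sheaves, then $\rho$ is injective in degree $k$. For $k\le n$ the product is zero, and every sheaf embeds in some $\Pi A$ (let $A_y$ be its stalks). In that case $H^k(f,-)$ also vanishes on all sheaves. Induction from $H^{-2}(f,-)=0$ proves the first claim, and the case $k=n+1$ gives the second.
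\end{proof}

The embedding in the second claim is arbitrary. For $\cS=\cO(M)$ we may take $A_y$ to be the fiber $M_y$ instead of the much larger stalk, since a section is determined by its values.

\subsection{Main Theorem}

\begin{theorem}[Lackman~\cite{Lackman}]\label{main}
Let $n\ge0$, let $G\rightrightarrows G^0$ be a smooth or holomorphic Lie groupoid with $n$-connected source fibers, and let $M$ be a $G$-module.
\begin{enumerate}
\item The map $VE:H^k(G,M)\to H^k(\fg,M)$ is bijective for $k\le n$ and injective for $k=n+1$. A class $\alpha\in H^{n+1}(\fg,M)$ lies in its image if and only if $t_x^*\alpha=0$ for all $x\in G^0$.
\item The map $VE_0:H_0^k(G,M)\to H_0^k(\fg,M)$ is bijective for $k\le n-1$ and injective for $k=n$. A class $\alpha\in H_0^n(\fg,M)$ lies in its image if and only if $t_x^*\alpha=0$ for all $x\in G^0$.
\item Let $\omega$ be a $d_{\mathrm{CE}}$-closed section of $\Lambda^{n+1}\fg^*\otimes\fm$. Then $[\omega]\in H_0^n(\fg,M)$ lies in the image of $VE_0$ if and only if
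\[
\int_{S^{n+1}}\gamma^*t_x^*\omega\in Z_x
\]
for all $x\in G^0$ and all smooth maps $\gamma:S^{n+1}\to s^{-1}(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cone $K$ is the total complex of the levelwise cones $K^{(p)}$ of $\kappa^*$. By Lemma~\ref{poincare}, the cohomology of $K^{(p)}$ is $H^*(\kappa,\cO(M^{(p)}))$, and by Lemma~\ref{shift} this vanishes in degrees $\le n$. So Lemma~\ref{column} gives $H^k(K)=0$ for $k\le n$, as well as the first of the two injections
\[
H^{n+1}(K)\hookrightarrow H^{n+1}(K^{(0)})=H^{n+1}(s,\cO(M))\overset{\rho}{\hookrightarrow}\prod_{x\in G^0}H^{n+1}(s^{-1}(x),M_x).
\]
The second is Lemma~\ref{shift} with $A_x=M_x$. The resolution $s^{-1}\cO(M)\to\Omega_s(M)$ restricts on each source fiber to the resolution $M_x\to\Omega_{s^{-1}(x)}(M_x)$. Hence the composite injection sends $o(\alpha)$ to $(t_x^*\alpha)_x$. Statements 1 and 2 now follow from the exact sequences~\eqref{sequences}.

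For statement 3, we decide when $t_x^*[\omega]$ vanishes. Since $s^{-1}(x)$ is $n$-connected, the universal coefficient theorem gives
\[
H^{n+1}(s^{-1}(x),M_x)=\operatorname{Hom}\big(H_{n+1}(s^{-1}(x),\mathbb Z),M_x\big),
\]
and the Hurewicz theorem shows that this homology group is generated by spheres. So $t_x^*[\omega]$ vanishes if and only if its pullback along every smooth $\gamma:S^{n+1}\to s^{-1}(x)$ does.\footnote{A continuous map from a sphere can be smoothed one chart of the target at a time, so the target need not be Hausdorff.} That pullback is the class of the form $\gamma^*t_x^*\omega$ in the smooth complex $\Omega_{S^{n+1}}(M_x)$. Now $(\exp,\mathrm{id},\mathrm{id},\dots)$ maps the de Rham complex with coefficients in $\fm_x$ to this complex, and it induces $\exp:\fm_x\to M_x$ on the constant sheaves being resolved. By de Rham's theorem, the class is therefore, up to sign,
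\[
\exp\int_{S^{n+1}}\gamma^*t_x^*\omega\ \in\ M_x=H^{n+1}(S^{n+1},M_x).
\]
It is trivial exactly when the integral lies in $Z_x$.
\end{proof}

\begin{remark}
Statements 1 and 2 use only the vanishing of the reduced integral homology of the source fibers in degrees $\le n$. Homotopy groups enter only in statement 3, to replace cycles by spheres.
\end{remark}

\appendix
\section{Appendix}

\subsection{Comparison with the Original Definitions}

We check that our maps are the ones in~\cite{Lackman}. Nothing here is needed for the proof above.

In~\cite{Lackman}, the space $\bE^pG$ consists of tuples of arrows with a common source. Inverting the arrows identifies it with ours. The van Est map is defined there as pullback along $\kappa$, followed by a map $Q$. To obtain $Q$, one resolves $\kappa^{-1}\cO(M)$ by the Godement sheaves of $\Omega_\kappa$, passes to invariant sections over $\bE^0G$, and restricts these to the units. The invariant sections are the kernel of the first $\delta$ in~\eqref{row}. By exactness they form the image of $t^*$, and restriction to the units inverts $t^*$. Thus $Q=(t^*)^{-1}$, and the two definitions of $VE$ agree.

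The truncated map is defined there using the subcomplex $\widehat\Omega\subset\Omega_\kappa$ whose sections in bidegree $p=r=0$ are required to be trivial along the units. Its value on a class $a$ is the class $\alpha$ for which $t^*\alpha=\kappa^*a$ in $H^*(\bE^\bullet G,\widehat\Omega)$. The inclusion of $\widehat\Omega$ sends Godement cochains into $\sC_0(E)$. So the same equation holds in $H^*(\sC_0(E))$, where it says that $\alpha=VE_0(a)$.

\end{document}
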